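\documentclass[10pt,letterpaper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\newtheorem{cor}[thm]{Corollary}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\diag}{diag}
\newcommand{\E}{\mathbb E}
\newcommand{\Q}{\mathsf Q}
\newcommand{\R}{\mathsf R}
\newcommand{\LL}{\mathsf L}
\newcommand{\V}{\mathcal V}
\newcommand{\K}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cM}{\mathcal M}
\newcommand{\cC}{\mathcal C}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Popa's problem for subfactors of large index]
{Popa's problem on orthonormal bases of unitaries for subfactors of large index}
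\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Popa asked whether a subfactor of integer index has an orthonormal basis of
unitaries. This is the relative form of Kadison's problem. For every
sufficiently large integer index, we prove that the answer is yes for all
subfactors with Temperley--Lieb--Jones standard invariant, with no assumption
on the factors. For all extremal subfactors of such an index, the answer is yes
up to an arbitrarily small perturbation in operator norm.
\end{abstract}

\maketitle

Kadison's question of 1967, whether a $\mathrm{II}_1$ factor always has an
orthonormal basis of unitaries, was answered by He, Tang and Zhang~\cite{HTZ}
for separable factors, and by He, Tang, Xu and Zhang~\cite{HTXZ} in general.
Its counterpart for subfactors was raised by Popa~\cite[\S3.5]{Pop23}\footnote{Popa
considered irreducible inclusions. Extremality is a necessary
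condition~\cite{BG}; the extremal formulation appears in \cite{BB}.}:

\par\vspace{0.03in}
\emph{Let $N\subset M$ be an extremal inclusion of $\mathrm{II}_1$ factors of
integer index $n$. Are there unitaries $v_1,\dots,v_n\in M$ with
$E_N(v_i^*v_j)=0$ for $i\ne j$?}
\par\vspace{0.03in}

Such unitaries form an orthonormal basis in the sense of Pimsner and
Popa~\cite{PP}. They have been constructed for regular inclusions~\cite{BG,CKP},
and for certain depth~$2$ subfactors, finite-dimensional inclusions and
commuting square models~\cite{BGn,BB}. These constructions use algebraic
structure that a general subfactor does not have. For the related problem of
prescribing the expectation of one projection, see \cite{BC,Cac}. We prove the
following.

\begin{thm}\label{thm:main}
There is $n_0$ such that the following holds for every extremal inclusion
$N\subset M$ of $\mathrm{II}_1$ factors of integer index $n\ge n_0$.
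\begin{enumerate}
\item[(a)] If the standard invariant is Temperley--Lieb--Jones, there is a
unitary $v\in M$ with $v^n=1$ such that $1,v,\dots,v^{n-1}$ is an orthonormal
basis of $M$ over $N$.
\item[(b)] In general, for every $\eps>0$ there is a unitary $v\in M$ with
$v^n=1$ and $\|E_N(v^k)\|<\eps$ for $0<k<n$.
\end{enumerate}
\end{thm}

Part (a) concerns the subfactors with the least possible symmetry, those with
principal graph $A_\infty$; they exist for every such $n$ by \cite{Pop93}. The
theorem does not settle the whole problem. We do not treat small indices, and
for other standard invariants we do not remove the $\eps$.

The Lyapunov argument of \cite{HTZ} handles finitely many scalar constraints,
whereas ours are $N$-valued. Instead we let a unitary perform a free random
walk in an ultrapower. The increments are almost tangent to the constraints,
and their second-order terms reduce the error. A lifting lemma returns the
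result to $M$ with control of operator norms. Throughout, $n$ is large. The
constants in $\lesssim$ are absolute, while those in $O(\cdot)$ may depend on $n$.

\medskip
We begin with a reformulation. Put $\delta=\sqrt n$ and
$Q=\mathbb C\oplus\mathbb C^n$. Let $X={}_NL^2(M)_M\oplus{}_ML^2(M)_N$, a
bimodule over $N\oplus M$, and let $Y$ be the analogous $Q$-bimodule for
$\mathbb C\subset\mathbb C^n$ with the uniform trace. Both are self-dual, with
the standard cups $\cup$ and caps $\cap$ for which a closed loop equals $\delta$.
Fix projections $z_1,\dots,z_n\in M$ of trace $1/n$ with sum $1$. They make
$\Omega=L^2(N)\oplus L^2(M)$ a $Q$--$(N\oplus M)$ bimodule. Let $\cC$ be the
category of bimodule maps between finite sums of the relative tensor products
$Y^a\Omega X^b$ and their subobjects. We usually omit identity strands.

Let $\Tr$ be the Murray--von Neumann trace of a right module, multiplied by
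$\delta$ on $M$-modules and by $1/\delta$ where $\mathbb C^n$ acts. We write
$\tau$ for its normalization. It is preserved by closing the first $Y$-strand,
denoted $\LL$, and by closing the last $r$ $X$-strands, denoted $\R_r$; we write
$\R$ when all $X$-strands are closed. On $Q$-bimodule maps $b$ of $Y^a$ it is
also preserved by closing the last strand, $b\mapsto b^\circ$. Rotation of $b$
by a half turn is denoted $b^t$. For $y\ge0$ we have the Pimsner--Popa inequality
$y\le\delta\,\R_1(y)\otimes1_X$.

The \emph{mate} of $v\colon Y\Omega\to\Omega X$ is
\[
 \bar v=(\cap_Y\otimes1_{\Omega X})(1_Y\otimes v^*\otimes1_X)(1_{Y\Omega}\otimes\cup_X).
\]
This is an antilinear involution with $\|\bar v\|\le\delta\|v\|$. It helps to
keep in mind the model $X=Y=\mathbb C^\delta$, in which $v$ is a matrix over a
factor and $\bar v$ is its entrywise adjoint. The identities below are isotopies
of planar diagrams and can be read off in that model.

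The objects $Y\Omega$ and $\Omega X$ are isomorphic. One component of a unitary
$u$ between them is left multiplication by a unitary $w\in M$. The other
component of $\bar u$ is then the map $L^2(N)^n\to L^2(M)$,
$(x_j)\mapsto\sqrt n\sum_jz_jw^*x_j$. If $\|u-\bar u\|\le\eps\le1$, it follows that
$\|nE_N(wz_jw^*)-1\|\le3\eps$. Hence
\begin{equation}\label{eq:red}
 v=\sum_je^{2\pi ij/n}wz_jw^*\quad\text{satisfies}\quad\|E_N(v^k)\|\le3\eps\qquad(0<k<n).
\end{equation}
So we look for a unitary $u\colon Y\Omega\to\Omega X$ with $u=\bar u$.

We use the following case of Popa's independence theorem
\cite[Theorem~0.1]{Pop14}. Let $\cN\subset\cM$ be finite direct sums of
$\mathrm{II}_1$ factors such that $B=\cN'\cap\cM$ is finite-dimensional. For every
separable subalgebra of $\cM^\omega$ containing $B$, there is a diffuse abelian
subalgebra of $\cN^\omega$ on which $E_B=\tau$ and which is free from it with
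amalgamation over $B$. (To have a factor as in \cite{Pop14}, replace $\cM$ by
$\cM*L(\mathbb Z)$.)

For an object $A$, let $\Q_A$ be the orthogonal projection of
$\Hom(Y^aAX^b,Y^cAX^d)$ onto the maps commuting with $\End(A)$. These are spanned
by the $y\otimes1_A\otimes x$, where $y$ and $x$ are bimodule maps. Put $\Q=\Q_\Omega$.
Apply Popa's theorem with
\[
 A=\Omega\oplus Y\Omega\oplus\Omega X^2,\qquad\cN=\End(A),\qquad
 \cM=\End\Bigl(\bigoplus_{a,b\le k}Y^aAX^b\Bigr),
\]
and diagonalize over $k$. Given any separable part of $\cC^\omega$, called the
\emph{past}, we obtain a \emph{fresh} semicircular $s\in\cN^\omega$. Its moments
are given by the noncrossing Wick formula with $\E(sxs)=\Q_A(x)$, where $\E$ is the
expectation onto the past.

The first lemma lifts such elements without increasing norms. Its proof
combines central cut-offs in the trace-kernel ideal, as in \cite{KR}, with
Toeplitz relations, as in Ozawa's work on selflessness~\cite{Oza}.

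\begin{lem}\label{lem:lift}
Let $F\subset\cM$ be finite, and let $s_1,\dots,s_k$ be successive fresh
semicirculars over $F$. They have self-adjoint representing sequences
$s_i^{(m)}\in\cN$ such that $\lim_\omega\|P(F,s^{(m)})\|=\|P(F,s)\|$ for every
$*$-polynomial $P$.
\end{lem}

\begin{proof}
Let $\mathfrak N\subset\mathfrak M$ be the norm ultrapowers, and let $J$ be the kernel of
$\mathfrak M\to\cM^\omega$. Take self-adjoint lifts $s_i^0\in\mathfrak N$. Put
$\mathfrak A=C^*(F,B,s^0)$, and let $j_0$ be strictly positive in $\mathfrak A\cap J$.
We construct contractions $\ell_1,\dots,\ell_k\in\mathfrak N$ and a positive
contraction $h\in\mathfrak N\cap J$, commuting with $\mathfrak A$ and with the $\ell_i$,
such that
\[
 hj_0=j_0,\qquad h\bigl(\ell_i^*a\ell_j-\delta_{ij}E_B(a)\bigr)=0\quad(a\in\mathfrak A).
\]
By a diagonal argument it suffices to do so up to $\eta>0$, for $a$ in a finite
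self-adjoint set $G$ of contractions. We work with representing sequences.
Since $E_\cN$ is given by closing strands, every projection of $\cM$ lies below a
projection of $\cN$ whose trace is larger by at most a fixed factor.

Popa's theorem gives a projection $r\in\cN^\omega$ with $E_B(r)=t$, free from $G$
over $B$. Then $\|r(a-E_Ba)r\|\le4\sqrt t<\eta$ for small $t$. The bad spectral
projections of the representing sequences have traces tending to $0$. Removing
from $r$ projections of $\cN$ which cover them, we obtain the same bound in
$\mathfrak M$. Split $r$ into equivalent projections $r_1,\dots,r_k$. Let
$f_0\in\cN$ cover $1_{(\eta,\infty)}(j_0)$, with trace tending to $0$.

Start with $\ell_i=0$. Given $f_p$, extend each partial isometry $\ell_i\in\cN$,
keeping $\ell_i\ell_i^*\le r_i$, so that $\ell_i^*\ell_i\ge f_p$ and $\ell_i\ell_i^*$ covers the
range of $r_if_p$. Later extensions change neither $\ell_if_p$ nor $\ell_i^*f_p$. Let
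$f_{p+1}$ be the least projection of $\cN$ covering $f_p$ and the ranges of $xf_p$ for
$x\in G\cup\{\ell_i,\ell_i^*\}$. For fixed $p$ all these traces tend to $0$, so the
extensions are possible. Each such $x$ is block tridiagonal with respect to
$f_0\le\dots\le f_{m-1}$. Therefore $h=m^{-1}\sum_{p<m}f_p$ satisfies
$\|[h,x]\|\le2/m$, and it has the required properties when $m$ is large.

Now $s_i^1=(1-h)^{1/2}s_i^0+h^{1/2}(\ell_i+\ell_i^*)$ also lifts $s_i$. In an
irreducible representation of $C^*(\mathfrak A,\ell,h)$, the element $h$ is a scalar $t$.
If $t<1$, the representation kills $\mathfrak A\cap J$. If $t>0$, the Toeplitz
relations $\ell_i^*a\ell_j=\delta_{ij}E_B(a)$ hold. The Fock representation is
universal for these relations~\cite{Pim}, and there the $\ell_i+\ell_i^*$ form a
semicircular family, free from the coefficient algebra over $B$~\cite{Shl}.
Apply this to the coefficient algebra $C^*(F,B)$ if $t=1$, and to
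$\mathfrak A/(\mathfrak A\cap J)$ if $0<t<1$. Rotating two free semicircular families
gives another semicircular family. So in every case the image of $P(F,s^1)$ has
norm at most $\|P(F,s)\|$. The opposite inequality holds for any lift.
\end{proof}

Call a unitary $u'\colon Y\Omega\to\Omega X$ in $\cC^\omega$ \emph{admissible} if it is a
norm limit of polynomials in $\cC$ and successive fresh semicirculars. The mate of
such a polynomial is again one. Lemma~\ref{lem:lift} and polar decomposition
give, for all $u\in\cC$ and $\eta>0$, a unitary $u''\in\cC$ with
\begin{equation}\label{eq:transfer}
 \|u''-\overline{u''}\|<\|u'-\overline{u'}\|+\eta,\qquad\|u''-u\|<\|u'-u\|+\eta.
\end{equation}

Let $\mathcal T$ be the span of the $y\otimes1_\Omega\otimes x$ with $y$ a $Q$-bimodule map
and $x$ a Temperley--Lieb diagram. Subcategories of $\cC^\omega$ are understood to
contain $\mathcal T$ and to be closed under adjoints, weak limits and adding strands.
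We call one \emph{regular} if $\Q$ maps it into $\mathcal T$. So does $\Q_A$ for
$A=Y^a\Omega X^b$, because by extremality $\Q_A$ is $\Q$ followed by the normalized
closure of the inner strands. In case (a) every subcategory is regular.

A rescaled corner of a fresh semicircular is a \emph{fresh circular}
$c\colon\Omega\to\Omega X^2$, with $\E(cxc^*)=\Q(x)$ and $\E(cxc)=0$. By Wick's formula,
adjoining $c$ preserves regularity.

\begin{lem}\label{lem:start}
There is an admissible unitary $u_0$ with $\|\bar u_0\|\le2$ which generates a
regular subcategory.
\end{lem}

\begin{proof}
Take a unitary $u\colon Y\Omega\to\Omega X$ in $\cC$. Let $w$ be a Haar unitary obtained
by continuous functional calculus from the corner of a fresh semicircular in
$\End(Y\Omega)$, and put $u_0=uw$. Then $w$ is distributed like the polar part of a
free circular $c'\in\End(Y\Omega)$, so for regularity we may consider $uc'$. In Wick's
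formula, an innermost pair of $uc'$ and its adjoint enclosing $x\in\mathcal T$
contracts to $\Q_{Y\Omega}(x)$ or $\Q_{\Omega X}(x)$. By induction, every word has
expectation in $\mathcal T$.

Next, $\bar u_0=\alpha w^*\beta$ with $\alpha=\cap_Y$ and $\beta=u^*\cup_X$. Here
$\|\alpha\|^2=\|\beta\|^2=\delta$ and
$\Q_{Y\Omega}(\alpha^*\alpha)=\Q_{Y\Omega}(\beta\beta^*)=1/\delta$. In the free product, let
$\Pi_\pm$ project onto the words beginning with a positive or a negative power of
$w$. Then $w^*=\Pi_-w^*+(1-\Pi_-)w^*\Pi_+$ and $\Pi_\pm x\Pi_\pm=\Q_{Y\Omega}(x)\Pi_\pm$.
Each of the two terms contributes at most $1$ to $\|\alpha w^*\beta\|$.
\end{proof}

From now on the past is a regular subcategory. Let $\psi\in\End(Y\Omega)$ be linear
in fresh circulars. We say that $\psi$ has \emph{size} $\lambda$ and \emph{ratio}
$R\ge2$ if $\|\E(\psi\psi^*)\|,\|\E(\psi^*\psi)\|\le\lambda^2$ and
$\E(\psi x\psi^*)\le R\lambda^2\tau(x)$ for all $x\ge0$ in any regular past. The next
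lemma is a variant of the Burkholder--Gundy inequality of Biane and
Speicher~\cite{BS}.

\begin{lem}\label{lem:mart}
If successive $\psi_1,\dots,\psi_k$ have size $\lambda$ and ratio $R$, then
$\|\sum_i\psi_i\|\lesssim\lambda\sqrt k\log R$.
\end{lem}

\begin{proof}
Pass to self-adjoint $2\times2$ matrices, divide by $\lambda\sqrt k$, and interpolate each
increment by splitting its circulars into free pieces. This gives a process
$(Z_t)_{0\le t\le1}$. By Wick's formula, $m(t,s)=\tau(e^{sZ_t})$ satisfies
\[
 \partial_tm(t,s)=\frac s2\int_0^s\!\!\int e^{vx+(s-v)y}\,d\nu_t(x,y)\,dv .
\]
Here, if $\mu_t$ is the law of $Z_t$, the positive measure $\nu_t$ has marginals at most
$\mu_t$ and satisfies $\nu_t\le2R\,\mu_t\otimes\mu_t$. Use H\"older's inequality when
$\min(v,s-v)\le1$, and the product bound otherwise. For $s\ge1$ we get
\[
 \partial_tm(t,s)\le s\,m(t,s)+Rs\int_{1\le v\le s-1}m(t,v)\,m(t,s-v)\,dv .
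\]
Since $\int_1^{s-1}v^{-2}(s-v)^{-2}dv\le8/s^2$, Gronwall's lemma and induction on
$\lfloor s\rfloor$ give $m(t,s)\le R^{-1}s^{-2}e^{s(2+\log R+9t)}$. Let $s\to\infty$.
\end{proof}

Here is the random walk. For a unitary $u\colon Y\Omega\to\Omega X$ and
$x\in\End(Y\Omega)$ put
\[
 e=u-\bar u,\qquad\nabla x=ux-\overline{ux},\qquad\Theta x=\overline{ux}^{\,*}u .
\]
The map $\Theta$ is linear, and $\Theta^{-1}x=\Theta(x^*)^*$. A \emph{step} of length $h$
replaces $u$ by $u\exp(i\sqrt hH+ihH_0)$. Here $H_0=H_0^*$ lies in the past, and
$H=\xi+\xi^*$ with $\xi$ linear in fresh circulars. Steps preserve admissibility. Put
$\eta=\E(H^2)$ and $\psi=\xi+\Theta\xi$. A step changes $e$ by
\begin{equation}\label{eq:step}
 i\sqrt h\,\bigl(u\psi^*+\overline{u\psi^*}\bigr)+h\nabla(iH_0-\eta/2),
 \qquad\text{where }\overline{u\psi^*}=u\,\Theta^{-1}\psi,
\end{equation}
plus $-\frac h2\nabla(H^2-\eta)$, plus a term of order $h^{3/2}$. Over a bounded time,
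with $\xi$ and $H_0$ bounded independently of $h$, the last two contributions tend to
$0$ in norm as $h\to0$. Indeed, write $H=m^{-1/2}\sum_{j\le m}H^{(j)}$ with fresh copies.
The diagonal part of $H^2-\eta$ tends to $0$ as $m\to\infty$, by freeness. To the
off-diagonal part Lemma~\ref{lem:mart} applies, and gives a total of order $\sqrt h$.

So we need approximate solutions of $\Theta\xi=-\xi$. For free orthogonal quantum
groups, the analogue of $\Theta$ is the edge-reversing operator, which is known to
contain weighted shifts; see \cite{BV}. Our construction is a version of that
shift structure which does not require $u=\bar u$.

Write $\delta=q+1/q$ with $q<1$. Let $p_l$ be the Jones--Wenzl projections, $X_l$ their
ranges in $X^l$, and $d_l$ their dimensions. Put $q_l=d_{l-1}/d_l$ and $q_0=0$. Then
$0\le q-q_l\le q^{2l+1}$ and $d_{k+l}\le d_kd_l\le2d_{k+l}$. Let $\Omega_l=\Omega X_l$, and let
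$\tr=d_l^{-1}\R_l$ on $\End(Y^a\Omega_l)$. For $v\colon Y\Omega\to\Omega X$ define
\[
 C(v)=p_{l+1}(v\otimes1)\colon Y\Omega_l\to\Omega_{l+1},\qquad
 D(v)=\cap_X(v\otimes1)\colon Y\Omega_l\to\Omega_{l-1},
\]
where the cap joins the first two $X$-strands.

We give each $Y$-leg of a morphism an abstract index. A repeated index joins two
legs by an arc on the left; no two arcs will cross. An expression with two free
indices is viewed as a map $YA\to YA'$. Set $C_j=C(u)_j$, $D_j=D(u)_j$ and
$T_j=D(\bar u)_j$. Since $D(v)_j^*=C(\bar v)_j$, we have $T_j=C_j^*$. The decomposition
$XX_l=X_{l+1}\oplus X_{l-1}$ gives, for $x\in\End(Y^a\Omega)$,
\begin{gather}
 C_jT_j=1,\qquad q_lD_jD_j^*=1,\qquad D_jT_j=0,\label{eq:unit}\\
 D(v)_i\,x\,C(v')_j+q_l\,C(v)_i\,x\,D(v')_j=(\bar v^*xv')_{ij}\quad\text{on }\Omega_l .\label{eq:comm}
\end{gather}
For $W\in\End(Y\Omega_l)$ it gives
\begin{equation}\label{eq:rot}
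\begin{aligned}
 (\Theta\R W)_{kb}&=\R(C_jW_{jk}D_b)+q_l\R(D_jW_{jk}C_b),\\
 (\Theta^{-1}\R W)_{aj}&=\R(D_a^*W_{jk}T_k)+q_l\R(T_aW_{jk}D_k^*).
\end{aligned}
\end{equation}
For a positive $Q$-bimodule map $b$ we have
$\R_1(vbv^*)=\cap_Y(b\otimes\bar v^*\bar v)\cup_Y\le\|\bar v\|^2b^\circ$. Dually,
\begin{equation}\label{eq:Q}
 \Q(v^*xv)\le\|\bar v\|^2\,\Q(x)\otimes1_Y\quad(x\ge0),\qquad
 \text{with equality if $\bar v$ is unitary.}
\end{equation}
We also record that
\begin{equation}\label{eq:mate}
 \LL(v^*v')=\R_1(\bar v\,\overline{v'}^{\,*}),\qquad\Q(v^*v')^t=\Q(\overline{v'}^{\,*}\bar v).
\end{equation}

A \emph{noise} is a finite sum $Z=\sum F(1_{Y^k}\otimes c)F'$, with $c$ fresh circulars and
$F,F'$ in the past. Put $\V_Z(x)=\E(ZxZ^*)$ for $x\in\End(Y^a\Omega)$, any free legs of
$Z$ being bent upwards. Let $\|Z\|_*$ be the least $\lambda$ with $\V_Z(x)\le\lambda^2\Q(x)$
for all $a$ and all $x\ge0$. Regularity is used only through the following formula.
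If $Z\in\End(Y\Omega_l)$ and $Z'\in\End(Y\Omega_{l'})$ are noises, then
\begin{equation}\label{eq:schur}
 \E\bigl(\R(Z)\,x\,\R(Z')^*\bigr)=\delta_{ll'}\tr\E(ZxZ'^*).
\end{equation}
Indeed, the element between $c$ and $c^*$ is a map
$y\colon Y^{k'}\Omega_{l'}\to Y^k\Omega_l$. As $\Q(y)\in\mathcal T$, it equals
$\delta_{ll'}\Q(\tr y)\otimes p_l$.

We use two initial noises: (A) $\zeta_0=p_2c\colon\Omega\to\Omega_2$, and (B) a column
$\zeta_0\colon\Omega\to\Omega\mathsf M$ of two fresh circulars, where
$\mathsf M=X^2\oplus X^2$. In both cases put
\[
 \zeta_{l+1}=C_j\zeta_lD_j,\qquad\sigma_l=D_j\zeta_lD_j,\qquad\sigma'_l=C_j\zeta_lC_j,\qquad
 \Delta_l=\Q-\V_{\zeta_l}.
\]
Let $e'=\bar u^*u-1$, so that $\|e'\|=\|e\|$. Let $l'=l+2$ in case (A) and $l'=l$ in
case (B). By \eqref{eq:comm},
\begin{equation}\label{eq:inter}
 \zeta_lD_k=T_k\zeta_{l+1}+q_{l'}D_k^*\sigma_l,\qquad
 \zeta_{l+1}C_k=C_k\zeta_l+C_j\zeta_le'_{jk}-q_l\sigma'_lD_k .
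\end{equation}

\begin{lem}\label{lem:zeta}
If $\|e\|\le2\eps\le6$ and $x\ge0$, then
\[
 0\le\Delta_l(x)\lesssim l\eps^2\Q(x),\qquad\|\sigma_l'\|_*\lesssim\sqrt\delta\,\eps,\qquad
 \|\sigma_l\|_*\lesssim\sqrt\delta\,(\eps+q^l).
\]
In case \textup{(A)}, moreover, $d_{l+1}^{-1}\R_{l+1}\Delta_l(x)\lesssim lq^2\eps^2\Q(x)$.
\end{lem}

\begin{proof}
By \eqref{eq:comm} and \eqref{eq:Q}, the map $Z\mapsto C_jZD_j$ contracts $\|\cdot\|_*$, and
\begin{equation}\label{eq:loss}
 \Delta_0=0,\qquad\Delta_{l+1}(x)=C_j\,\Delta_l(\bar u^*x\bar u)_{jk}\,T_k+q_l\V_{\sigma'_l}(x).
\end{equation}
Also $\sigma'_0=0$, $\|\sigma_0\|_*\lesssim\sqrt\delta$, and
\begin{align*}
 \sigma_{l+1}&=e'_{ij}\zeta_lD_jD_i+\zeta_lD_jD(e)_j-q_{l'}C_i\sigma_lD_i,\\
 \sigma'_{l+1}&=C_iC_j\zeta_le'_{ji}+C_jC(e)_j\zeta_l-q_lC_i\sigma'_lD_i .
\end{align*}
Applying \eqref{eq:comm} and \eqref{eq:Q} twice bounds the first two terms of
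$\sigma_{l+1}$ by $\sqrt\delta\,\|e\|$. The covariance of each of the first two terms of
$\sigma'_{l+1}$ is at most $p(\Gamma(x)\otimes1)p$, where $p$ is the Jones--Wenzl projection,
\[
 \Gamma(x)=U_2\,\Q(\hat e\,x\,\hat e^*)\,U_2^*+\Q(x)\otimes\check e\check e^*\in\End(Y^a\Omega X^2),
\]
$U_k\colon Y^k\Omega\to\Omega X^k$ is the $k$-fold product of $u$, and
$\hat e\colon\Omega\to Y^2\Omega$ and $\check e\colon\Omega\to\Omega X^2$ are obtained by bending
$e'$ and $u\bar e^*$. Pairing with positive $Q$-bimodule maps shows that
$\Q(\hat ex\hat e^*)^\circ\le\|e\|^2\Q(x)\otimes1_Y$. Also
$\R_1(\check e\check e^*)\le\|e\|^2$. Hence
\[
 \R_1\Gamma(x)\lesssim\eps^2\Q(x),\qquad\text{and so}\qquad\Gamma(x)\lesssim\delta\eps^2\Q(x).
\]
The first three estimates follow by induction.

For the last one, unroll \eqref{eq:loss} into $l$ summands. Up to an error
$\lesssim q^2\eps^2\Q(x)$, each is $\lesssim q\,p_{l+2}\,y\,p_{l+2}$, where
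$y=p_kU_k\Gamma(x_k)U_k^*p_k\otimes p_{l-k}$ for some $k$ and some $x_k\ge0$ with
$\Q(x_k)=\Q(x)\otimes1_{Y^k}$. The bounds on $\Gamma$ give $y\lesssim\delta\eps^2\Q(x)$ and
$\R_{l+1}y\lesssim d_l\eps^2\Q(x)$, both for $k=0$ and for $k\ge1$. Write
$p_{l+2}=1\otimes p_{l+1}-\Pi$. The projection $\Pi$ has $\R_{l+1}\Pi=d_l/\delta$.
Therefore $\R_{l+1}(p_{l+2}yp_{l+2})\lesssim d_l\eps^2\Q(x)$, which suffices.
\end{proof}

Given an integer $K$, fix real weights $\varphi_l$, supported in $3K<l<4K$, with
$\sum\varphi_l^2=1$ and $\sum(\varphi_l-\varphi_{l-1})^2\lesssim K^{-2}$.

\begin{claim}\label{claim:coarse}
Let $u$ lie in a regular subcategory, with $\|e\|\le\eps\le3$. Then finitely many steps
lead to a unitary $u'$ with $\|u'-\overline{u'}\|\le\eps/3$.
\end{claim}

\begin{proof}
Let $K=\lceil\sqrt\delta/\eps\rceil$. As long as $\|e\|\le2\eps$, use case (A), $H_0=0$ and
\[
 \xi=\sum_l(-1)^l\varphi_l\xi_l,\qquad\xi_l=\sqrt q\,\R(T_jT_k\zeta_l).
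\]
Put $\chi_l=\sqrt q\,q_{l+2}\R(T_jD_k^*\sigma_l)$. By \eqref{eq:unit}, \eqref{eq:rot} and
\eqref{eq:inter},
\begin{equation}\label{eq:shift}
 \Theta\xi_l=\sqrt q\,\R(T_j\zeta_lD_k)=\xi_{l+1}+\chi_l .
\end{equation}

The map $W=(T_jD_k^*)\in\End(Y\Omega_{l+1})$ has norm $\lesssim1$. So $\chi_l$ has size
$\lesssim q\eps$, by \eqref{eq:schur} and Lemma~\ref{lem:zeta}. The same is true of
$\Theta^{-1}\chi_l$. To see this, use \eqref{eq:rot}, and note that $T_kxC_{k'}$ and
$q_{l+1}D_k^*xD_{k'}$ are both at most $u^*xu$. By \eqref{eq:Q} and \eqref{eq:schur}, the
covariances at $x\ge0$ of the two terms are
\[
 \lesssim q^2\eps^2\tr(D_a^*\,b\,D_{a'})\quad\text{and}\quad\lesssim q^3\eps^2\tr(T_a\,b\,C_{a'}),
 \qquad b=\LL(\Q(x)^t)\in Q .
\]
Both have norm $\lesssim q^2\eps^2$ when $x=1$, and trace $\lesssim q^2\eps^2\Tr x$ in general.

We next compute the covariances of $\xi_l$. Let $\lambda_l=qd_{l+2}/(\delta d_l)$, a number
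close to $1$. By \eqref{eq:schur},
$\Tr(\xi_lx\xi_l^*)=qd_l^{-1}\Tr(T_k\V_{\zeta_l}(x)_{kk'}C_{k'})$. The last estimate of
Lemma~\ref{lem:zeta} therefore gives
\[
 \|\E(\xi_l^*\xi_l)-\lambda_l\|\lesssim Kq^2\eps^2 .
\]
On the other side, $T_kC_k=\delta-q_{l+1}D_k^*D_k$ and $\|D_k^*D_k-1\|\lesssim\eps$, so
\[
 \|\E(\xi_l\xi_l^*)-\lambda_l+\eta_l\|\lesssim q^2\eps,\qquad
 \eta_l=q\tr(T_jT_k\Delta_l(1)C_kC_{j'})\ge0 .
\]
The same estimate of Lemma~\ref{lem:zeta} gives $\|\R_1(u\eta_lu^*)\|\lesssim Kq\eps^2$. It also
shows that
\[
 \E\bigl(\Theta\xi_{l-1}(\Theta\xi_{l-1})^*\bigr)=(q/q_l)\tr\bigl(T_j\V_{\zeta_{l-1}}(1)C_{j'}\bigr)
\]
differs from $\lambda_l$ by $\lesssim Kq^2\eps^2$. By \eqref{eq:shift} it follows that
$\|\eta_l\|\lesssim q\eps$. Factoring the mate through $\eta_l^{1/2}$, we obtain
\[
 \|\overline{u\eta_l}\|^2\le\|\LL\eta_l\|\,\|\R_1(u\eta_lu^*)\|\lesssim\delta^{-1/2}\eps^2 .
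\]
For the other error terms we use $\|\nabla\|\le1+\delta$. Altogether
$\|\nabla\eta-2\lambda e\|\lesssim\delta^{-1/4}\eps$, where $\lambda=\sum\varphi_l^2\lambda_l$.

Finally, by \eqref{eq:shift},
\begin{align*}
 \psi&=\sum_l(-1)^l\bigl((\varphi_l-\varphi_{l-1})\xi_l+\varphi_l\chi_l\bigr),\\
 \Theta^{-1}\psi&=\sum_l(-1)^l\bigl((\varphi_l-\varphi_{l+1})\xi_l+\varphi_{l+1}\Theta^{-1}\chi_l\bigr).
\end{align*}
Terms whose indices differ by more than $2$ are orthogonal, by \eqref{eq:schur}. So
both sums have size $\lesssim K^{-1}+q\eps\lesssim\delta^{-1/2}\eps$. Their ratios are at most a
fixed power of $\delta$, because $\Q(x)\le2n\,\tau(x)$ for positive $x\in\End(Y\Omega)$. By
Lemma~\ref{lem:mart}, all partial sums of the first term of \eqref{eq:step} up to time $4$
have norm $\lesssim\delta^{-1/2}\eps\log\delta$. The second term is $-h\lambda e$, up to an
error $\lesssim h\delta^{-1/4}\eps$. For $n$ large and $h$ small, summation by parts shows
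that $\|e\|$ stays below $2\eps$ and is at most $\eps/3$ at time $4$.
\end{proof}

This will give part (b). However, the walk moves $u$ by an amount which does not
tend to $0$ with $\eps$. For part (a) we shorten it by steering the covariance $\eta$.
Two lemmas prepare for this.

Put $\Phi F=C_jFT_j$. For a morphism $F$ with target $Y^a\Omega_l$, let
$|F|=\|\tr(FF^*)\|^{1/2}$. Then $|\Phi F|\le2|F|$ and $|FF'|\le|F|\,\|F'\|$. For
$m\colon\Omega_l\to\Omega_{l'}$ with $|l-l'|$ bounded, possibly with $Y$-legs, put
\[
 m^{(i)}=d_r^{-1}\R_rm\quad(r=\min(l,l')-i),\qquad[m]=\sup_{i\ge1}\delta^{-2(i-1)}\|m^{(i)}\| .
\]
Then $\|m^{(0)}\|\le2[m]\le2\|m\|$. The Pimsner--Popa and Cauchy--Schwarz inequalities give
$[FF'^*]=O(|F|\,|F'|)$. A \emph{local} operator is a sum of products, bounded in number
and length, of maps $C(v)_j$, $D(v)_j$ and elements of $\Hom(Y^a\Omega,Y^b\Omega)$.

\begin{lem}\label{lem:marg}
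Left multiplication by a local operator has norm $O(1)$ for $|\cdot|$, and
multiplication on either side has norm $O(1)$ for $[\cdot]$. There is an absolute
constant $c_0$ such that
\[
 [\Phi m]\le\|m^{(0)}\|+c_0q\,[m].
\]
\end{lem}

\begin{proof}
Let $E_i=\cup\cap$ act on strands $i,i+1$. The expansion of $p_{l+1}$ in \cite{FK} shows
that on $XX_l$, for $i\ge1$ and $i+r=l+1$,
\[
 p_{l+1}=(p_i\otimes p_r)(1+t_iV_i),\qquad V_i=E_i\cdots E_1,\qquad|t_i|=d_{l-i}/d_l\le q^i .
\]
Here $V_i$ consists of one cap and one cup, and it acts on the first $i+1$ strands.
Under $\R_r$, the projection $p_r$ can be moved around and absorbed into $m$. So
$\R_r(C(v)_jm)$ is controlled by $\R_{r-1}m$. The other factors of a local operator act
on the first strand at most. This proves the assertion for $[\cdot]$, and that for
$|\cdot|$ follows.

Now $\Phi m=pm'p$ with $m'=u(1_Y\otimes m)u^*$. Expand both projections and apply
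$d_r^{-1}\R_r$. The term without $V$ has norm at most $\|m^{(i-1)}\|$. In the two terms with
one $V$ we absorb $p_r$ into $m'$, and get the bound
$q^i\delta d_{r-1}d_r^{-1}\|m^{(i)}\|$. In the term with two, write $p_r$ as the compression
of $1-q_{r-1}E_1$ to $XX_{r-1}$. The resulting diagrams are $\R_{r-1}(m'')\otimes1$ and
$\R_{r-2}(m'')$, where $m''=\cap m'\cup$. Hence
\[
 \|(\Phi m)^{(i)}\|-\|m^{(i-1)}\|\lesssim q^i\|m^{(i)}\|+q^{2i+2}\|m^{(i+1)}\|\qquad(i\ge1),
\]
where terms with a negative number of closed strands are absent. The inequality
follows.
\end{proof}

For the rest of the argument $n$ is fixed, $\eps$ is small, and $\|e\|\le2\eps$. For
$a\in\End(Y\Omega)$ put $\hat a=C_ja_{jk}T_k$ and $\vartheta(a)=\|\LL a\|+\|\R_1(uau^*)\|$.

\begin{lem}\label{lem:trace}
There is $c_1=c_1(n)\ge4$ such that $\tr\Phi^k(\hat a)=O(\vartheta(a)+c_1^k\eps\|a\|)$.
\end{lem}

\begin{proof}
Partial traces of Jones--Wenzl projections are scalar multiples of smaller ones.
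So $\tr\Phi^{k-1}(\hat a)=y_k/d_k$ with $y_k=\R(p_kU_kaU_k^*)$, where $a$ acts on the last
$Y$-strand. The unitary $U_k$ intertwines each $E_i$ on $Y^k$ with $E_i$ on $X^k$, up to
$O(\eps)$. By Wenzl's recursion $p_{k+1}=p_k-q_kp_kE_kp_k$, it intertwines the $p_k$ up to
$O(c^k\eps)$ for some $c$. We ignore errors of this form.

Insert the recursion into $y_{k+1}$. The first term contains $\R_1(uau^*)$. In the
second, move the first $p_k$ and one factor of $E_k=E_k^2/\delta$ around the trace. This
gives $-q_k\delta^{-1}\R(U_{k+1}E_kp_kaE_kU_{k+1}^*)$. By the recursion again,
\[
 E_kp_kaE_k=\cup\,\bigl(p_{k-1}\LL(a)-q_{k-1}p_{k-1}ap_{k-1}\bigr)\,\cap .
\]
Thus $y_{k+1}=q_kq_{k-1}y_{k-1}+O(d_k\vartheta(a))$, and $y_1=\R_1(uau^*)$. The lemma follows
by induction.
\end{proof}

Let $\Lambda$ be the largest integer with $c_1^\Lambda\le\eps^{-1/2}$. Put
\[
 \gamma=\frac{\log2}{2\log c_1}\le\frac14,\qquad\kappa=\eps^{1-\gamma},\qquad K=\lceil1/\eps\rceil .
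\]
Then $2^{-\Lambda}=O(\eps^\gamma)$ and $\kappa^2=o(\eps)$.

\begin{lem}\label{lem:control}
There is a real-linear map $\K$ on the self-adjoint part of $\End(Y\Omega)$, depending on
$u$, with the following properties whenever $\|a\|=O(1)$ and $\vartheta(a)=O(\eps^\gamma)$.
\begin{enumerate}
\item[(i)] $\|\K a-a\|\lesssim q\|a\|+o(1)$ as $\eps\to0$.
\item[(ii)] There is $\xi$ of size and ratio $O(1)$ such that $\xi+\Theta\xi$ has size $O(\eps)$
and ratio $O(1)$, $\E(\xi\xi^*)=1+\kappa\K a+O(\eps)$, and $\E(\xi^*\xi)$ is within $O(\eps)$
of a $Q$-bimodule map.
\item[(iii)] If $\vartheta(a)=O(\eps)$, then $\vartheta(\K a)=O(\eps^\gamma)$.
\end{enumerate}
\end{lem}

\begin{proof}
We work on $\Omega_l$ with $l\ge K/2$. There, up to local operators with coefficients
$O(\eps)$,
\[
 D_j=T_j,\qquad T_iC_j+qC_iT_j=1_{ij},\qquad T_jT_j=C_jC_j=0,\qquad qT_jC_j=1 .
\]
Put $\beta_+F=C_jFC_j$, $\beta_-F=T_jFT_j$ and $\Psi F=qT_jFC_j$. Up to $O(\eps|F|)$ in the
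norm $|\cdot|$, these relations give
\begin{equation}\label{eq:alg}
\begin{gathered}
 T_j\Phi F=FT_j-qC_j\beta_-F,\qquad(\Phi F)C_j=C_jF-q(\beta_+F)T_j,\\
 T_j\beta_+F=FC_j-C_j\Psi F,\qquad(\beta_-F)C_j=T_jF-(\Psi F)T_j,\\
 \beta_\pm\Phi F=-q\Phi\beta_\pm F,\qquad\beta_-\beta_+F=\beta_+\beta_-F=F-\Phi\Psi F .
\end{gathered}
\end{equation}

\emph{Definition of $\K$.}
Let $x=\frac12a_{km}T_mT_k$, so that $\|x\|\le\sqrt\delta\,\|a\|$. Up to $O(\eps)$ we have
\[
 2xC_j=a_{jm}T_m-sT_j,\qquad s=qa_{km}T_mC_k=q\LL(a)-q^2\,\widehat{\Theta^{-1}a},
\]
and $\vartheta(\Theta^{-1}a)=\vartheta(a)+O(\eps)$. Thus $2\beta_+x=\hat a-\Phi s+O(\eps)$, and
\[
 \|s\|\lesssim q\|a\|+o(1),\qquad\|\Psi x\|\lesssim q\sqrt\delta\,\|a\|+o(1).
\]
Define
\[
 w=2\re\beta_+x,\qquad\bar w=\sum_{k<\Lambda}\Phi^kw,\qquad
 y=\sum_{k\le K/4}(-q\Phi)^k(qx+\Psi x),
\]
\[
 \K a=\sum_l\varphi_l^2\tr\bigl(T_j\bar wC_k-qC_j\bar wT_k+2\re\,C_j(y-qx)C_k\bigr),
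\]
where the $l$-th summand is taken on $Y\Omega_l$. (In this proof $\bar w$ denotes the sum
above, not a mate.) By Lemma~\ref{lem:trace}, $\tr\Phi^kw=O(\eps^\gamma)$ for $k\le\Lambda$.
Lemma~\ref{lem:marg} then gives
\begin{equation}\label{eq:decay}
 [\Phi^kw]\le(c_0q)^k\|w\|+O(\eps^\gamma)\qquad(k\le\Lambda).
\end{equation}
In particular $[\bar w]=O(1)$ and $[\Phi^\Lambda w]=O(\eps^\gamma)$.

We check (i), omitting terms $o(1)$. The first term of $\K a$ is an average of
$u^*\bar w^{(1)}u$. By \eqref{eq:decay} and the bound on $s$, replacing $\bar w$ by $\hat a$
changes it by $\lesssim q\|a\|$. Moreover $\hat a=(1-\Pi)uau^*(1-\Pi)$ with
$\Pi=1\otimes p_l-p_{l+1}$ and $\tr\Pi\le q^2$. Hence $u^*\hat a^{(1)}u$ differs from $a$ by
$\lesssim q\|a\|$. The second term is $\lesssim q[\bar w]$, since
$\R_l(C_jmT_k)=\bar u^*(\R_{l-1}m-q_{l-1}\R_{l-2}m)\bar u$. Finally
$\|\tr(C_jT_k)\|\lesssim1/\delta$, so by Cauchy--Schwarz the third term is
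$\lesssim\delta^{-1/2}\|y-qx\|\lesssim q\|a\|$. This proves (i).

\emph{A recursion with feedback.}
We define columns $\Xi_l=\binom{f_l}{g_l}$ for $K\le l\le4K+4$, where
$f_l\colon\Omega_l\mathsf M\to\Omega_{l+2}$ and $g_l\colon\Omega_l\mathsf M\to\Omega_{l-2}$. Let $f_K$ be
$p_{K+2}$ on the first summand of $\mathsf M$. Let $g_K$ be the double cap on the second
summand, normalized to be a coisometry. Then $\Xi_K\Xi_K^*=1$. The estimate
$\|(1\otimes p_{l+2})(p_{l+1}\otimes1)-p_{l+3}\|=O(q^l)$ of \cite[Lemma~A.4]{VV} shows that
these maps commute with $C_j$ and $T_j$ up to $O(\eps)$. So $\beta_\pm\Xi_K=O(\eps)$.

For $m\colon\Omega_l\to\Omega_{l+s}$ put
$\partial m=(d_ld_s/d_{l+s})\,p_{l+s}(m^{(0)}\otimes p_l)$ and $\partial(m^*)=(\partial m)^*$. This is a
local operator with $(\partial m)^{(0)}=m^{(0)}$ and $\|\partial m\|\le2\|m^{(0)}\|$. We apply
$\partial$, $\Phi$ and $[\cdot]$ entrywise to $2\times2$ matrices. Set
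\[
 W=\begin{pmatrix}\beta_+x&-\beta_+(x^*)\\ \beta_-x&-\beta_-(x^*)\end{pmatrix},\qquad
 J_l=\Xi_l\Xi_l^*-1-\kappa\diag(\bar w,-\bar w),
\]
\[
 \Xi_{l+1}=\bigl(1+\kappa W-\tfrac12\partial\Phi J_l\bigr)\Phi\Xi_l .
\]
Note that $W+W^*=\diag(w,-w)$ and $[J_K]=O(\kappa)$.

Suppose that $[J_m]\le c\kappa$ for $K\le m\le l$. In this paragraph the constants may
depend on $c$. We have $|\Xi_m|=O(1)$ and $|\Xi_{m+1}-\Phi\Xi_m|=O(\kappa)$. By
\eqref{eq:alg}, $|\beta_\pm\Xi_{m+1}|\le2q|\beta_\pm\Xi_m|+O(\kappa)$. Hence
$\beta_\pm\Xi_m=O(\kappa)$, and
\begin{equation}\label{eq:cent}
 |T_j\Xi_{m+1}-\Xi_mT_j|+|\Xi_{m+1}C_j-C_j\Xi_m|=O(\kappa).
\end{equation}
Also, by \eqref{eq:comm},
\[
 \Phi(\Xi_l\Xi_l^*)-\Phi\Xi_l(\Phi\Xi_l)^*=q_l(C_j\Xi_lD_j^*)(C_k\Xi_lD_k^*)^*,
\]
which is $O(\kappa^2)$ in $[\cdot]$. Expanding $\Xi_{l+1}\Xi_{l+1}^*$, we get in this norm
\[
 J_{l+1}=(1-\partial)\Phi J_l+\kappa\diag(\Phi^\Lambda w,-\Phi^\Lambda w)+O(\kappa^2)
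 =(1-\partial)\Phi J_l+O(\eps).
\]
So $J_{l+1}^{(0)}=O(\eps)$, and Lemma~\ref{lem:marg} gives
$[J_{l+1}]\le5\|J_l^{(0)}\|+5c_0q[J_l]+O(\eps)$.

As $\eps=o(\kappa)$ and $5c_0q\le1/2$, the induction closes for a suitable $c=O(1)$.
Moreover,
\begin{equation}\label{eq:J}
 [J_l]=O(\eps)\qquad(l\ge2K).
\end{equation}

\emph{The approximate solution.}
Put $b_l=\kappa(xf_l-x^*g_l)$ and $z_l=q\beta_-f_{l-1}+\Psi b_{l+1}$. By \eqref{eq:cent} and
\eqref{eq:J}, for $l\ge2K$ and up to $O(\eps)$ in $|\cdot|$,
\[
 f_{l+1}=\Phi f_l+\beta_+b_{l+2},\qquad g_{l+1}=\Phi g_l+\beta_-b_l .
\]
By \eqref{eq:alg}, $Z_l=\beta_-f_{l-1}-\beta_+g_{l+1}$ then satisfies
$Z_{l+1}=-q\Phi Z_l+O(\eps)$. So $Z_l=O(\eps)$ for $l\ge5K/2$. For these $l$, \eqref{eq:alg}
gives, again up to $O(\eps)$,
\begin{gather}
 T_kf_l+C_kz_l=f_{l-1}T_k+b_{l+1}C_k,\qquad
 g_{l+2}C_k+z_lT_k=C_kg_{l+1}+T_kb_{l+1},\label{eq:wave}\\
 z_{l+1}=-q\Phi z_l+qb_{l+1}+\Psi b_{l+2}.\label{eq:z}
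\end{gather}
Define $A_l\colon Y\Omega_l\mathsf M\to Y\Omega_l$ and, with $\zeta_l$ as in case (B), $\xi$ by
\[
 A_{l,jk}=\sqrt q\,\bigl((T_jf_{l-1}+C_jz_{l-1})T_k+(C_jg_{l+1}+T_jb_{l+1})C_k\bigr),\qquad
 \xi=\sum_l(-1)^l\varphi_l\R(A_l\zeta_l).
\]
Equations \eqref{eq:wave} imply
\[
 A_{l,kb}=C_jA_{l-1,jk}T_b+qT_jA_{l+1,jk}C_b+O(\eps).
\]
By \eqref{eq:inter} and Lemma~\ref{lem:zeta}, both $\zeta_lD_b-T_b\zeta_{l+1}$ and
$\zeta_lC_b-C_b\zeta_{l-1}$ are $O(\eps)$ in $\|\cdot\|_*$. Now apply \eqref{eq:rot}. We find that
$\xi+\Theta\xi$ is a sum, over $O(K)$ values of $l$, of boundedly many terms
$\R(FZ)$ with $FZ\in\End(Y\Omega_l)$ and
\[
 |F|\,\|Z\|_*=O\bigl(\eps K^{-1/2}+|\varphi_l-\varphi_{l\pm1}|\bigr).
\]
By \eqref{eq:schur}, different $l$ are orthogonal, and each term has covariance at most
$O(|F|^2\|Z\|_*^2)\tau(\cdot)$. So $\xi+\Theta\xi$ has size $O(\eps)$ and ratio $O(1)$. In the
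same way $\xi$ has size and ratio $O(1)$.

\emph{The covariance.}
Since $K\eps^2=O(\eps)$, Lemma~\ref{lem:zeta} and \eqref{eq:schur} give, for $x'\ge0$,
\[
 \E(\xi x'\xi^*)=\sum_l\varphi_l^2\tr\bigl(A_l\Q(x')A_l^*\bigr),
\]
with relative error $O(\eps)$. Taking traces shows that $\E(\xi^*\xi)$ is within $O(\eps)$ of a
$Q$-bimodule map. For $x'=1$ we use that, up to $O(\eps)$ in $[\cdot]$,
\[
 (A_lA_l^*)_{jk}=T_jff^*C_k+qC_jgg^*T_k+2\re\,C_j(zf^*+qgb^*)C_k .
\]
By \eqref{eq:J} we have $ff^*=1+\kappa\bar w$, $gg^*=1-\kappa\bar w$ and $gb^*=-\kappa x$, up to
$O(\eps)$. From \eqref{eq:cent} and \eqref{eq:z},
\[
 z_{l+1}f_{l+1}^*=-q\Phi(z_lf_l^*)+\kappa(qx+\Psi x)+O(\eps).
\]
By Lemma~\ref{lem:marg}, $q\Phi$ has norm at most $1/2$ for $[\cdot]$. So
$z_lf_l^*=\kappa y+O(\eps)$ for $l\ge3K$. This proves (ii).

Finally let $\vartheta(a)=O(\eps)$. Lemma~\ref{lem:trace} gives
$\tr\bar w=O(\Lambda\eps^{1/2})=O(\eps^\gamma)$. For $m\in\End(Y\Omega_l)$ we have
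$\R(umu^*)=\R(C_jm_{jk}T_k)+q_l\R(D_jm_{jk}D_k^*)$, and hence $\R_1(u(\K a)u^*)=O(\eps^\gamma)$.
By \eqref{eq:mate}, $\LL(\Theta\xi(\Theta\xi)^*)=\R_1(u\xi\xi^*u^*)$. Taking expectations and using
(ii), we get $\kappa\LL(\K a)=\kappa\R_1(u(\K a)u^*)+O(\eps)$. This proves (iii).
\end{proof}

\begin{claim}\label{claim:fine}
There is $\eps_0=\eps_0(n)>0$ with the following property. If $u$ lies in a regular
subcategory and $\|e\|\le\eps\le\eps_0$, then finitely many steps lead to a unitary $u'$ with
\[
 \|u'-\overline{u'}\|\le\eps/3,\qquad\|u'-u\|=O(\eps^{\gamma/2}).
\]
\end{claim}

\begin{proof}
At each step, as long as $\|e\|\le2\eps$, put $a_0=\eps^{-1}\re(u^*e)$. We have
\[
 2\re(u^*e)=e^*e+u^*u-\bar u^*\bar u,\qquad2\re(eu^*)=ee^*+uu^*-\bar u\bar u^* .
\]
So \eqref{eq:mate} gives $\vartheta(a_0)=O(\eps)$ and $\Q(a_0)^t=\Q(a_0)$. By
Lemma~\ref{lem:control}(iii), the element $a=2a_0-\K a_0$ satisfies the hypotheses of that
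lemma. By (i), $r=\K a-a_0=-(1-\K)^2a_0$ has norm $\lesssim q^2+o(1)$. Take $\xi$ from (ii). Then
\[
 \eta=\mu+\kappa(a_0+r)+O(\eps),
\]
where $\mu$ is a self-adjoint $Q$-bimodule map of norm $O(1)$.

Since $\overline{uH}=-uH+O(\eps)$, \eqref{eq:mate} gives $\Q(\eta)^t=\Q(\eta)+O(\eps)$. Hence
$\|\mu-\mu^t\|\le2\kappa\|r\|+O(\eps)$. As $\nabla\mu=u(\mu-\mu^t)+O(\eps)$ and
$\|\nabla\|\le1+\delta$, we conclude that
\[
 \|\nabla\eta-\kappa\nabla a_0\|\lesssim(q+o(1))\kappa .
\]
Choose $H_0=-\frac\kappa{2\eps}\im(u^*e)$. Since $\nabla(u^*e)=2e$, the second term of
\eqref{eq:step} is $-h\eps^{-\gamma}e$, up to an error $\lesssim h\eps^{-\gamma}(q+o(1))\eps$.

Run the walk for time $2\eps^\gamma$. By Lemma~\ref{lem:mart} and the boundedness of the mate,
the partial sums of the first term of \eqref{eq:step} are $O(\eps^{1+\gamma/2})$. As in
Claim~\ref{claim:coarse}, $\|e\|$ stays below $2\eps$ and ends below $\eps/3$. Finally $\xi$ has
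size and ratio $O(1)$, and $H_0=O(\kappa)$. So Lemma~\ref{lem:mart} shows that $u$ moves by
$O(\eps^{\gamma/2})$.
\end{proof}

It remains to alternate the two claims with the lifting lemma.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The unitary $u_0$ of Lemma~\ref{lem:start} has $\|u_0-\bar u_0\|\le3$. Applying
Claim~\ref{claim:coarse} finitely many times gives admissible unitaries with arbitrarily
small error. By \eqref{eq:transfer}, there are unitaries $u$ in $\cC$ itself with
$\|u-\bar u\|$ arbitrarily small. Part (b) follows from \eqref{eq:red}.

In case (a), start from a unitary $u_1\in\cC$ with $\|u_1-\bar u_1\|\le\eps_0$. Every subcategory
is now regular, so Claim~\ref{claim:fine} applies to any unitary of $\cC$ with error at most
$\eps_0$. Together with \eqref{eq:transfer}, it gives inductively unitaries $u_k\in\cC$ with
\[
 \|u_k-\bar u_k\|\le2^{1-k}\eps_0,\qquad\|u_{k+1}-u_k\|=O(2^{-k\gamma/2}).
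\]
They converge in norm to a unitary $u=\bar u$. By \eqref{eq:red} there is a unitary $v\in M$
with $v^n=1$ and $E_N(v^k)=0$ for $0<k<n$. An orthonormal family of $n=[M:N]$ elements is a
basis.
\end{proof}

\begin{cor}
Let $N\subset M$ be any extremal subfactor of integer index $n\ge n_0$. For every $\eps>0$,
$M$ has an orthonormal basis over $N$ whose elements are within $\eps$ of unitaries in operator
norm. Moreover, $M^\omega$ has an orthonormal basis of unitaries over $N^\omega$.
\end{cor}

\begin{proof}
Take $v$ from Theorem~\ref{thm:main}(b), with a small enough tolerance. The Gram matrix
$G=(E_N(v^{k-j}))_{j,k}\in M_n(N)$ is close to $1$ in norm. So the row
$(1,v,\dots,v^{n-1})G^{-1/2}$ is an orthonormal family of $n$ elements, hence a basis, and it is
close to $(1,v,\dots,v^{n-1})$. Letting the tolerance tend to $0$ along a sequence gives the
second statement.
\end{proof}

\end{document}
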